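\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cf}{{\rm cf}}
\newcommand{\chr}{{\rm chr}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\rest}{{\restriction}}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill\vrule width 6pt height 6pt depth 0pt\medskip}
\newcommand{\PROOF}{\noindent PROOF:\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{The density gap in ultraproducts of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Ros\l anowski and Shelah showed that, for regular $\theta=\theta^\kappa$, Boolean algebras of density $\theta^+$ can have an ultraproduct of density at most $\theta$. We remove the regularity assumption. For countably incomplete ultrafilters we replace $\theta^+$ by the optimal value $2^\theta$ under mild assumptions on cardinal arithmetic. In particular, if $0^\sharp$ does not exist and the continuum function takes only regular values, this works for every $\theta=\theta^\kappa$, and for regular ultrafilters we determine all possible sizes of the gap.
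\end{abstract}

\noindent{\em Mathematics Subject Classification}\\
primary: 03G05, 03E05,\quad secondary: 06E15, 03C20

\setcounter{section}{-1}

\section{Introduction}
Let $d(B)$ be the topological density of a Boolean algebra $B$, and let $d_n(B)$ be the least number of sets with the $n$--intersection property which cover $B\setminus\{0\}$. For any algebras $B$, $B_i$ ($i<\kappa$), any ultrafilter $D$ on $\kappa$ and $n\geq 2$ we have
\[d_n(B)\leq d_{n+1}(B)\leq 2^{d_n(B)},\qquad
d\Big(\prod_{i<\kappa}B_i/D\Big)\leq\prod_{i<\kappa}d(B_i)/D\leq
2^{d(\prod_{i<\kappa}B_i/D)}.\]
Our subject is whether the exponential bounds are reached. For an infinite cardinal $\theta$ (with $\theta^\kappa=\theta$ in the second case) we ask:
\begin{description}
\item[$({\rm Q1})_\theta$] is there $B$ with $d_n(B)=\theta$ and $d_{n+1}(B)=2^\theta$?
\item[$({\rm Q2})_\theta$] are there $B_i$ with $d(\prod_{i<\kappa}B_i/D)=\theta$ and $\prod_{i<\kappa}d(B_i)/D=2^\theta$?
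\end{description}

Section 1 translates $({\rm Q1})_\theta$ into a question on chromatic numbers of hypergraphs. A product construction then gives, in ZFC and for every $\theta$, an algebra with $d_n(B)=\theta<d_{n+1}(B)$.

Section 2 contains the main construction. Theorem \ref{main} answers $({\rm Q1})_\theta$ positively, for all $n\geq 2$, in each of the following cases:
\begin{itemize}
\item $2^\theta$ is regular and $2^{<\theta}=\theta$ (a tree with $\theta$ nodes and $2^\theta$ branches is enough);
\item $2^\theta<\theta^{+\omega}$;
\item $0^\sharp$ does not exist and no $\rho\leq\theta$ satisfies $\theta<\cf(2^\rho)<2^\rho$.
\end{itemize}
Under slightly stronger assumptions we describe all sequences $\langle d_n(B):2\leq n<\omega\rangle$.

In section 3 we turn to ultraproducts. In the same three cases $({\rm Q2})_\theta$ has a positive answer for every countably incomplete $D$ (Theorem \ref{gap}). For example, if CH holds and $2^{\aleph_1}$ is regular, however large, then there are algebras $B_m$ ($m<\omega$) of density $2^{\aleph_1}$ all of whose non-principal ultraproducts have density $\aleph_1$. Theorem 2.7 of \cite{RoSh} gives $\aleph_2$ in place of $2^{\aleph_1}$. We also prove that the full statement of that theorem holds for singular $\theta$ (Theorem \ref{singular}).

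We do not obtain positive answers for all $\theta$ in ZFC. Section 4 says what is left, and shows that the main construction cannot handle a singular continuum.
\bigskip

\noindent{\bf History:} Monk \cite{Mo} asked whether the density of an ultraproduct can be smaller than the ultraproduct of the densities. Koppelberg and Shelah \cite{KoSh} proved this consistent, and Ros\l anowski and Shelah \cite{RoSh} proved it in ZFC, introducing the invariants $d_n$ for the purpose. Their results 2.5 and 2.6 reach $2^\theta$ when this cardinal is the number of branches of a suitable tree of height less than $\theta$, as for singular strong limit $\theta$. For regular $\theta=\theta^\kappa$ their Theorem 2.7 reaches $\theta^+$. We know of no later improvement. Their Problem 2.8(1) asks if $({\rm Q1})_\theta$ can consistently fail for some $\theta$. We read their Problem 2.8(2) as the same question for $({\rm Q2})_\theta$; the implication printed there is automatic, since $d(B^\omega/D)\leq d(B)^{\aleph_0}$.

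Hypergraphs were used to prescribe density by Hajnal, Juh\'asz and Szentmikl\'ossy \cite{HJS1}, who compare $d_2$ and $d$ for ccc algebras in \cite{HJS2}. The diagonalization in \ref{tree} goes back to Sierpi\'nski and Zygmund \cite{SZ}, and Todor\v cevi\'c \cite{To1} applied such arguments to chain conditions. For $\theta=\aleph_0$ the hypergraph of \ref{tree} is close to the ccc partitions of \cite{To2} and \cite{TV}, and we claim no priority for \ref{tree}(1) in that case. The counting in \ref{cover} is classical; see \cite{Ba}. The proof of \ref{singular} follows the plan of \cite[2.7]{RoSh}, which resembles Hajnal's use of disjoint stationary sets in \cite{Ha}.
\bigskip

\noindent{\bf Notation:} The letters $\theta,\kappa,\lambda,\mu,\rho,\sigma,\chi$ denote infinite cardinals, unless said otherwise, and $n\geq 2$ is an integer. An ultraproduct of cardinals stands for its cardinality. We write $d_\omega$ for $d$; thus $d(B)$ is the least number of centered sets covering $B\setminus\{0\}$. Cofinalities of families such as $[\lambda]^{\leq\mu}$ refer to inclusion. The algebra of finite and cofinite subsets of $\theta$ is ${\rm FC}(\theta)$. Factors of ultraproducts are infinite. Numbers of results in \cite{RoSh} refer to the arXiv version.

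\section{Hypergraphs and their algebras}
\subsection{The invariants.}

\begin{fact}
\label{basic}
Let $2\leq m\leq\omega$.
\begin{enumerate}
\item $d_2(B)\leq d_m(B)\leq d(B)\leq |B|\leq 2^{d_2(B)}$.
\item To compute $d_m(B)$ it suffices to cover a dense subset of $B\setminus\{0\}$. Hence $d_m(\prod_{i\in I}B_i)=\sum_{i\in I}d_m(B_i)$.
\item If $m(i)\leq\omega$ for $i<\kappa$ and $\{i:m(i)\geq k\}\in D$ for each $k<\omega$, then $d(\prod_{i<\kappa}B_i/D)\leq\prod_{i<\kappa}d_{m(i)}(B_i)/D$.
\item $d(\prod_{i<\kappa}B_i/D)\leq\prod_{i<\kappa}d(B_i)/D\leq 2^{d(\prod_{i<\kappa}B_i/D)}$.
\end{enumerate}
\end{fact}

\PROOF 1) Only the last inequality needs an argument. Cover $B\setminus\{0\}$ by sets $L_\xi$ ($\xi<d_2(B)$) with the $2$--intersection property and put $A_b=\{\xi:(\exists c\in L_\xi)(c\leq b)\}$. If $b\wedge(-b')\in L_\xi$ then $\xi\in A_b\setminus A_{b'}$. So $b\mapsto A_b$ is one-to-one.

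\noindent 2) Close the covering sets upwards. In a product, the non-zero elements supported by one coordinate are dense, and those supported by different coordinates are disjoint.

\noindent 3) By \L o\'s's theorem, an ultraproduct of sets with the $m(i)$--intersection property is centered. (Parts 2 and 3 are essentially \cite[2.2, 2.3]{RoSh}.)

\noindent 4) Use 3) with $m(i)=\omega$, and 1) together with $\prod_i d(B_i)/D\leq|\prod_i B_i/D|$. \QED

\subsection{Tame hypergraphs.}

\begin{definition}
\label{def}
A hypergraph is a pair $H=(X,E)$ with $E\subseteq[X]^{n+1}$. Members of $E$ are edges. A subset of $X$ is free if it includes no edge.
\begin{enumerate}
\item $\chr(H)$ is the least number of free sets covering $X$, and $\chr^*(H)$ is the least size of a family of free sets such that every finite free set is included in one of them. Clearly $\chr(H)\leq\chr^*(H)$.
\item $H$ is $\theta$--tame if $|X|\leq 2^\theta$ and there is a function $c$ on the finite free sets, with at most $\theta$ values, such that
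\[c(F_0)=\ldots=c(F_{n-1})\quad\Rightarrow\quad F_0\cup\ldots\cup F_{n-1}\mbox{ is free}.\]
\item $B(H)$ is the algebra of sets generated by $x_a=\{F:F\mbox{ is a finite free set},\ a\in F\}$ for $a\in X$.
\end{enumerate}
\end{definition}

For finite $F,G\subseteq X$ let $x_{F,G}=\bigwedge_{a\in F}x_a\wedge\bigwedge_{a\in G}(-x_a)$. This element is non-zero exactly when $F$ is free and $F\cap G=\emptyset$. The non-zero $x_{F,G}$ are dense in $B(H)$, and $x_{F,G}\wedge x_{F',G'}=x_{F\cup F',G\cup G'}$.

When $|X|\leq 2^\theta$ we fix an injection $\iota:X\longrightarrow{}^\theta 2$. For finite $v\subseteq\theta$ put $a[v]=\iota(a)\rest v$, and say that $v$ separates a set if $a\mapsto a[v]$ is one-to-one on it. For disjoint finite $F,G\subseteq X$ choose a finite $v$ separating $F\cup G$ and let
\[s(F,G)=(v,\{a[v]:a\in F\}).\]
The function $s$ has at most $\theta$ values, and
\begin{description}
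\item[$(\odot)$]\qquad $s(F,G)=s(F',G')\quad\Rightarrow\quad F'\cap G=\emptyset$.
\end{description}
Indeed, a member of $F'\cap G$ would agree on $v$ with a member of $F$.

\begin{lemma}
\label{algebra}
If $H$ is $\theta$--tame then the algebra $B=B(H)\times{\rm FC}(\theta)$ has $\theta$ pairwise disjoint non-zero elements, $d_2(B)=d_n(B)=\theta$, and
\[\chr(H)\leq d_{n+1}(B)\leq d(B)\leq\chr^*(H)+\theta.\]
\end{lemma}

\PROOF Colour a non-zero $x_{F,G}$ by $(c(F),s(F,G))$. By tameness and $(\odot)$, any $n$ elements of one colour have a non-zero meet. So $d_n(B(H))\leq\theta$. If we use, in place of $c(F)$, a free superset of $F$ from a family of size $\chr^*(H)$, the colour classes are centered. So $d(B(H))\leq\chr^*(H)+\theta$. If $L\subseteq B(H)$ has the $(n+1)$--intersection property then $\{a:x_a\in L\}$ is free. So $\chr(H)\leq d_{n+1}(B(H))$. Now apply \ref{basic}(2). \QED

\subsection{Products.}
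Let $H_i=(X_i,E_i)$, $i<\delta$, be hypergraphs. Their {\em product} $\bigotimes_{i<\delta}H_i$ has the vertex set $\prod_{i<\delta}X_i$, and $\{\eta_0,\ldots,\eta_n\}$ is an edge if for some $i<\delta$
\[\eta_0\rest i=\ldots=\eta_n\rest i\quad\mbox{ and }\quad\{\eta_0(i),\ldots,\eta_n(i)\}\in E_i.\]
For a set $Y$ of vertices and $r\in\prod_{j<i}X_j$ put $Y(r)=\{\eta(i):\eta\in Y,\ \eta\rest i=r\}$. Then $Y$ is free if and only if every $Y(r)$ is free in the corresponding $H_i$.

\begin{proposition}
\label{product}
\begin{enumerate}
\item If $\chr(H_i)>\mu_i$ for $i<\delta$ (the $\mu_i$ may be finite), then $\chr(\bigotimes_{i<\delta}H_i)>\sum_{i<\delta}\mu_i$.
\item If $\delta\leq\theta$ and each $H_i$ is $\theta$--tame, then $\bigotimes_{i<\delta}H_i$ is $\theta$--tame.
\item Under the assumptions of 2) the disjoint union $H$ of the $H_i$ is $\theta$--tame, and
$\sup_i\chr(H_i)\leq\chr(H)\leq\chr^*(H)\leq\theta+\sup_i\chr^*(H_i)$.
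\end{enumerate}
\end{proposition}

\PROOF 1) Given free sets $Y_{i,\xi}$ ($i<\delta$, $\xi<\mu_i$), choose inductively
\[\eta(i)\in X_i\setminus\bigcup_{\xi<\mu_i}Y_{i,\xi}(\eta\rest i).\]
Then $\eta$ belongs to no $Y_{i,\xi}$.
\medskip

\noindent 2) There are at most $2^\theta$ vertices. Let $c_i$, with values in $\theta$, witness the tameness of $H_i$. For a finite free set $F$ let $w$ be the finite set of all first differences of pairs from $F$. Take a finite $v\subseteq\theta$ which separates $\{\eta(i):\eta\in F\}$ for every $i\in w$. For $r\in\prod_{j<i}X_j$ write $\hat r=\langle r(j)[v]:j\in w\cap i\rangle$, and put
\[c(F)=\Big(w,\ v,\ \big\{\big(i,\widehat{\eta\rest i},c_i(F(\eta\rest i))\big):i\in w,\ \eta\in F\big\}\Big).\]
There are at most $\theta$ values. If $\eta,\nu\in F$ and $\eta\rest i\neq\nu\rest i$, then their first difference lies in $w\cap i$, so $\widehat{\eta\rest i}\neq\widehat{\nu\rest i}$. Hence in the set of triples above the first two entries determine the third.

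Suppose that $c(F_0)=\ldots=c(F_{n-1})$ and that $e\subseteq\bigcup_{k<n}F_k$ is an edge, witnessed by $i$. Let $r$ be the common restriction of its members to $i$. Two of these $n+1$ members lie in the same $F_k$, so $i\in w$. For every $k$ with $F_k(r)\neq\emptyset$ the triple $(i,\hat r,c_i(F_k(r)))$ occurs in the common colour. So all these sets $F_k(r)$ have the same $c_i$--colour, and their union is free in $H_i$. But it includes $e(r)\in E_i$, a contradiction.
\medskip

\noindent 3) Use $c(F)=\{(i,c_i(F\cap X_i)):F\cap X_i\neq\emptyset\}$. For the last inequality take finite unions of members of families witnessing the $\chr^*(H_i)$, at most one from each family. \QED

\begin{theorem}
\label{zfc}
Let $\theta$ be an infinite cardinal.
\begin{enumerate}
\item There is a $\theta$--tame $H$ with $\chr(H)>\theta$. Hence there is a Boolean algebra $B$ with $d_n(B)=\theta<d_{n+1}(B)$.
\item If $\rho\leq\theta$ and $\cf(2^\rho)\leq\theta$, then there is a $\theta$--tame $H$ with $\chr(H)>2^\rho$.
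\end{enumerate}
\end{theorem}

\PROOF 1) The complete hypergraph $(\theta,[\theta]^{n+1})$ is $\theta$--tame, by $c(F)=F$. Take the product of $\theta$ copies of it, and apply \ref{product} with $\mu_i=1$ and then \ref{algebra}.
\medskip

\noindent 2) Put $\mu=2^\rho$ and $\delta=\cf(\mu)$. Let $K$ be the complete hypergraph on ${}^\rho 2$. Since $\chr(K)=\mu$ and $\mu$ is a sum of $\delta$ smaller cardinals, $\chr(\bigotimes_{i<\delta}K)>\mu$.

For finite $v\subseteq\rho$ let $K_v$ have as edges those edges of $K$ whose members have pairwise distinct restrictions to $v$. The colouring $F\mapsto\{a\rest v:a\in F\}$ shows that $K_v$ is $\theta$--tame. So $H_v=\bigotimes_{i<\delta}K_v$ is $\theta$--tame. Every edge of $\bigotimes_{i<\delta}K$ is an edge of some $H_v$.

If each $H_v$ had a partition into at most $\mu$ free sets, the common refinement of these partitions would have at most $\mu^\rho=\mu$ pieces, all free in $\bigotimes_{i<\delta}K$. This is impossible, so $\chr(H_v)>\mu$ for some $v$. \QED

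\noindent{\bf Remark:}\ \ \ Example 2.4 of \cite{RoSh} uses a hypergraph of the same kind as in 1), with the estimate $d_n\leq 2^{<\theta}$. The gain comes from recording only the finitely many splitting levels in a colour.

\section{Reaching $2^\theta$}
\subsection{A construction from a tree.}

\begin{definition}
\begin{description}
\item[$(*)_\theta$] means that there are a limit ordinal $\delta\leq\theta$ and $W\subseteq{}^\delta 2$ such that $|W|=2^\theta$ and the tree $T=\{\eta\rest i:\eta\in W,\ i<\delta\}$ has size at most $\theta$.
\item[$(\boxplus)_\theta$] means that $\cf([\lambda]^{\leq\mu})\leq\lambda$ whenever $\mu<\lambda=\cf(\lambda)\leq 2^\theta$.
\end{description}
We say that $\lambda$ is $\theta$--attained if $\chr(H)=\chr^*(H)=\lambda$ for some $\theta$--tame $H$.
\end{definition}

Clearly $2^{<\theta}=\theta$ implies $(*)_\theta$.

If $0^\sharp$ does not exist then $(\boxplus)_\theta$ holds for all $\theta$. Indeed, by Jensen's covering theorem (see \cite{Je}) every uncountable set of ordinals is then included in a constructible set of the same size. A regular $\lambda>\aleph_0$ has only $\lambda$ bounded constructible subsets, which settles uncountable $\mu$. For $\mu=\aleph_0$ use in addition $\cf([\aleph_1]^{\leq\aleph_0})=\aleph_1$.

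We also use the standard ZFC inequality $\cf([\mu^{+k}]^{\leq\mu})\leq\mu^{+k}$ for $k<\omega$.

\begin{theorem}
\label{tree}
Assume $(*)_\theta$.
\begin{enumerate}
\item There is a $\theta$--tame hypergraph $H$ with $2^\theta$ vertices and no free set of size $2^\theta$. In particular $\chr(H)\geq\cf(2^\theta)$.
\item If $\theta<\lambda\leq 2^\theta$ and $\cf([2^\theta]^{<\lambda})\leq 2^\theta$, then $\lambda$ is $\theta$--attained.
\end{enumerate}
\end{theorem}

\PROOF Fix $\delta$, $W$, $T$ as in $(*)_\theta$. For $f:W\longrightarrow W$ let $H_f$ be the hypergraph on $W$ in which $\{\eta_0,\ldots,\eta_n\}$ is an edge if for some $i<\delta$
\[\eta_0\rest i=\ldots=\eta_n\rest i\quad\mbox{ and }\quad
f(\eta_0)\rest i,\ldots,f(\eta_n)\rest i\ \mbox{ are pairwise distinct}.\]

\begin{claim}
\label{tame}
$H_f$ is $\theta$--tame, and $\chr^*(H_f)\leq\theta+|f[W]|$.
\end{claim}
Proof of the claim: For a finite free $F$ choose $k<\delta$ such that $\eta\mapsto\eta\rest k$ is one-to-one on $F$, and put
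\[c(F)=(k,\{(\eta\rest k,f(\eta)\rest k):\eta\in F\}).\]
As $|T|\leq\theta$, there are at most $\theta$ values. Suppose that $c(F_0)=\ldots=c(F_{n-1})$ and that $\{\eta_0,\ldots,\eta_n\}\subseteq\bigcup_{j<n}F_j$ is an edge, witnessed by $i$. Two of its members lie in the same $F_j$. They agree below $i$ and differ below $k$, so $i<k$. Choose $\nu_l\in F_0$ with $\nu_l\rest k=\eta_l\rest k$ and $f(\nu_l)\rest k=f(\eta_l)\rest k$. Then $i$ witnesses that $\{\nu_0,\ldots,\nu_n\}$ is an edge inside $F_0$, a contradiction.

For the second assertion let, with $F$ and $k$ as above,
\[F^*=\{\nu\in W:(\exists\eta\in F)(\nu\rest k=\eta\rest k\ \&\ f(\nu)=f(\eta))\}.\]
Then $F\subseteq F^*$, and there are at most $\theta+|f[W]|$ sets of this form. The members of an edge inside $F^*$ would have distinct values of $f$, so they would correspond to distinct members of $F$. The witness $i$ would therefore be less than $k$, and these members of $F$ would form an edge. Hence $F^*$ is free.
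\medskip

Call $K\subseteq T\times T$ a {\em code} if for each $r\in T$ there are at most $n$ nodes $t$ with $(r,t)\in K$. The set ${\cal K}$ of codes has size at most $2^\theta$, and it does not depend on $f$. For $K\in{\cal K}$ and $\eta\in W$ let
\[K[\eta]=\{\nu\in W:(\forall i<\delta)((\eta\rest i,\nu\rest i)\in K)\}.\]

\begin{claim}
\label{code}
$|K[\eta]|\leq n$. If $Y$ is free in $H_f$, then there is a code $K_Y$ such that $f(\eta)\in K_Y[\eta]$ for all $\eta\in Y$.
\end{claim}
Proof of the claim: Any $n+1$ members of $W$ have distinct restrictions to some $i<\delta$, which gives the first assertion. For the second put $K_Y=\{(\eta\rest i,f(\eta)\rest i):\eta\in Y,\ i<\delta\}$. If one node $r$ were paired with $n+1$ different nodes, the members of $Y$ responsible for these pairs would form an edge.
\medskip

\noindent 1) List $W=\{\eta_\alpha:\alpha<2^\theta\}$ without repetitions, and let ${\cal K}=\{K_\beta:\beta<2^\theta\}$. Choose
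\[f(\eta_\alpha)\in W\setminus\bigcup_{\beta\leq\alpha}K_\beta[\eta_\alpha].\]
If $Y$ is free in $H_f$ and $K_Y=K_\beta$, then $Y\subseteq\{\eta_\alpha:\alpha<\beta\}$ by \ref{code}.
\medskip

\noindent 2) Let $\{{\cal K}_\eta:\eta\in W\}$ be cofinal in $[{\cal K}]^{<\lambda}$, and fix $\Lambda\subseteq W$ of size $\lambda$. Choose
\[f(\eta)\in\Lambda\setminus\bigcup\{K[\eta]:K\in{\cal K}_\eta\}.\]
Given fewer than $\lambda$ free sets, take $\eta$ such that ${\cal K}_\eta$ contains the codes $K_Y$ of all of them. By \ref{code}, $\eta$ lies in none of these sets. Hence $\chr(H_f)\geq\lambda$, while $\chr^*(H_f)\leq\lambda$ by \ref{tame}. \QED

\subsection{Cardinals without a tree.}
The principle $(*)_\theta$ can fail even if $2^\theta$ is regular (Mitchell \cite{Mi}). Under $(\boxplus)_\theta$ such a failure occurs only in a situation to which the products of section 1 apply.

\begin{lemma}
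\label{cover}
Assume that $2^\theta$ is regular. Let $\sigma$ be the least cardinal with $2^\sigma=2^\theta$, and let $\chi=2^{<\sigma}$.
\begin{enumerate}
\item If $2^\theta<\theta^{+\omega}$ then $(*)_\theta$ holds.
\item If $(\boxplus)_\theta$ holds and $(*)_\theta$ fails, then $2^\theta=\chi^+$ and $\cf(\chi)\leq\theta<\chi$.
\end{enumerate}
\end{lemma}

\PROOF The cardinal $\chi$ is a sum of $\sigma\leq\theta$ cardinals below $2^\theta$, so $\chi<2^\theta$. Suppose that $\cf([\chi]^{\leq\theta})<2^\theta$, and fix a cofinal family of that size in $[{}^{<\sigma}2]^{\leq\theta}$. For each $\eta\in{}^\sigma 2$ some member of the family includes $\{\eta\rest i:i<\sigma\}$. By regularity one member serves for $2^\theta$ many $\eta$, and $(*)_\theta$ follows. This proves 1).

In 2) we therefore have $\cf([\chi]^{\leq\theta})\geq 2^\theta$, so $\chi>\theta$. By $(\boxplus)_\theta$,
\[\cf([\mu]^{\leq\theta})\leq\mu^+\quad\mbox{ for }\theta\leq\mu<2^\theta.\]
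Hence $2^\theta=\chi^+$. If $\cf(\chi)>\theta$, then all members of $[\chi]^{\leq\theta}$ are bounded in $\chi$. The displayed inequality then gives $\cf([\chi]^{\leq\theta})\leq\chi$, a contradiction. \QED

We shall refer to the following conditions on $\theta$.
\begin{description}
\item[(A)] $2^\theta$ is regular and $(*)_\theta$ holds.
\item[(B)] $2^\theta<\theta^{+\omega}$.
\item[(C)] $(\boxplus)_\theta$ holds, and no $\rho\leq\theta$ satisfies $\theta<\cf(2^\rho)<2^\rho$.
\item[(C$^+$)] $(\boxplus)_\theta$ holds, and $2^\rho$ is regular for every $\rho\leq\theta$.
\end{description}

\begin{theorem}
\label{main}
Let $2\leq n<\omega$.
\begin{enumerate}
\item If (A), (B) or (C) holds, then there is a Boolean algebra $B$ with
\[d_2(B)=d_n(B)=\theta\quad\mbox{ and }\quad d_{n+1}(B)=d(B)=|B|=2^\theta.\]
\item If (B) or (C$^+$) holds and $\theta\leq\lambda\leq 2^\theta$, then there is a Boolean algebra $B$ with
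\[d_2(B)=d_n(B)=\theta\quad\mbox{ and }\quad d_{n+1}(B)=d(B)=\lambda.\]
\end{enumerate}
In both cases $B$ has $\theta$ pairwise disjoint non-zero elements.
\end{theorem}

\PROOF Note that $\rho$--tame hypergraphs are $\theta$--tame, and $(\boxplus)_\theta$ implies $(\boxplus)_\rho$, for $\rho\leq\theta$.
\medskip

\noindent 1) By \ref{algebra} and \ref{basic}(1) it is enough to find a $\theta$--tame $H$ with $\chr(H)\geq 2^\theta$. Under (A) use \ref{tree}(1). By \ref{cover}(1), (B) implies (A).

Assume (C). We show by induction on $\rho\leq\theta$ that some $\theta$--tame $H$ has $\chr(H)\geq 2^\rho$. If $\cf(2^\rho)\leq\theta$, use \ref{zfc}(2). So we may assume that $2^\rho$ is regular and, by the inductive hypothesis, that $2^{\rho'}<2^\rho$ for all $\rho'<\rho$.
\medskip

\noindent{\sc Case 1:}\ \ \ $(*)_\rho$ holds.\\
Apply \ref{tree}(1) to $\rho$.
\medskip

\noindent{\sc Case 2:}\ \ \ $(*)_\rho$ fails.\\
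By \ref{cover}(2), $2^\rho=\chi^+$, where $\chi=2^{<\rho}$ and $\cf(\chi)\leq\rho<\chi$. Write $\chi=\sum_{i<\cf(\chi)}\mu_i$ with $\mu_i<\chi$. Each $\mu_i$ is less than $2^{\rho'}$ for some $\rho'<\rho$. So there are $\theta$--tame $H_i$ with $\chr(H_i)>\mu_i$. By \ref{product} their product is $\theta$--tame and has chromatic number greater than $\chi$.
\medskip

\noindent 2) By \ref{algebra} it is enough to show that $\lambda$ is $\theta$--attained. For $\lambda=\theta$ take the complete hypergraph on $\theta$. So let $\lambda>\theta$.

Each of (B) and (C$^+$) gives $\cf([2^\theta]^{\leq\mu})\leq 2^\theta$ for $\theta\leq\mu<\lambda$. Hence $\cf([2^\theta]^{<\lambda})\leq 2^\theta$, and \ref{tree}(2) applies whenever $(*)_\theta$ holds. By \ref{cover}(1) this finishes the proof under (B).

Under (C$^+$) we argue by induction on $\theta$. We may assume that $(*)_\theta$ fails and that $2^\rho<2^\theta$ for all $\rho<\theta$. Then $2^\theta=\chi^+$, where $\chi=2^{<\theta}$ and $\cf(\chi)\leq\theta<\chi$. Every cardinal in $[\theta,\chi)$ is at most $2^\rho$ for some $\rho<\theta$, so it is $\theta$--attained by the inductive hypothesis. Take hypergraphs attaining the terms of a sequence of length $\cf(\chi)$ cofinal in $\chi$. Their disjoint union attains $\chi$, by \ref{product}(3). Their product has chromatic number greater than $\chi$ and at most $2^\theta=\chi^+$ vertices, so it attains $\chi^+$. \QED

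\begin{corollary}
Assume (B) or (C$^+$). A sequence $\langle\lambda_m:2\leq m<\omega\rangle$ with $\lambda_2=\theta$ has the form $\langle d_m(B):2\leq m<\omega\rangle$ if and only if it is non-decreasing and bounded by $2^\theta$.
\end{corollary}

\PROOF The conditions are necessary by \ref{basic}(1). Conversely, for $n\geq 2$ take $B_n$ as in \ref{main}(2) with $\lambda=\lambda_{n+1}$. Then $d_m(B_n)$ is $\theta$ for $m\leq n$ and $\lambda_{n+1}$ for $m>n$. By \ref{basic}(2), $d_m(\prod_nB_n)=\lambda_m$. \QED

\section{Ultraproducts}
\subsection{The size of the gap.}
Recall that an ultrafilter $D$ on $\kappa$ is regular if there are sets $A_\alpha\in D$ ($\alpha<\kappa$) such that each $w_i=\{\alpha:i\in A_\alpha\}$ is finite. Regular ultrafilters are not $\aleph_1$--complete, and all non-principal ultrafilters on $\omega$ are regular.

\begin{theorem}
\label{gap}
Assume that $\theta^\kappa=\theta$ and that $D$ is an ultrafilter on $\kappa$ which is not $\aleph_1$--complete.
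\begin{enumerate}
\item If (A), (B) or (C) holds, then there are Boolean algebras $B_i$ with $d(B_i)=2^\theta$ for all $i<\kappa$ and
\[d\Big(\prod_{i<\kappa}B_i/D\Big)=\theta,\qquad\prod_{i<\kappa}d(B_i)/D=2^\theta.\]
\item If (B) or (C$^+$) holds and $D$ is regular, then the following are equivalent for a cardinal $\lambda$:
\begin{description}
\item[(a)] there are $B_i$ with $d(\prod_{i<\kappa}B_i/D)=\theta$ and $\prod_{i<\kappa}d(B_i)/D=\lambda$,
\item[(b)] $\theta\leq\lambda=\lambda^\kappa\leq 2^\theta$.
\end{description}
\end{enumerate}
If $\kappa=\omega$, one sequence of algebras works for all non-principal $D$.
\end{theorem}

\PROOF Let $\lambda=2^\theta$ in 1), and let $\lambda$ satisfy (b) in 2). In both cases $\lambda^\kappa=\lambda$. Choose $m:\kappa\longrightarrow\omega\setminus 2$ which tends to infinity along $D$; for $\kappa=\omega$ take $m(i)=i+2$. Let $B_i$ be given by \ref{main} for $n=m(i)$, so that $d_{m(i)}(B_i)=\theta$ and $d(B_i)=\lambda$.

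By \ref{basic}(3) the ultraproduct has density at most $\theta^\kappa=\theta$. It has $\theta$ pairwise disjoint non-zero elements, so its density is exactly $\theta$. Finally $\lambda\leq\prod_id(B_i)/D\leq\lambda^\kappa=\lambda$.

Now assume (a). By \ref{basic}(4), $\theta\leq\lambda\leq 2^\theta$. Put $\lambda_i=d(B_i)$ and fix representatives for the members of $\prod_i\lambda_i/D$. The map
\[\langle g_\alpha/D:\alpha<\kappa\rangle\ \mapsto\ \big\langle\langle g_\alpha(i):\alpha\in w_i\rangle:i<\kappa\big\rangle/D\]
is one-to-one, because each $A_\alpha$ is in $D$. Since $\lambda_i^{|w_i|}\leq\lambda_i$, we get $\lambda^\kappa\leq\lambda$. \QED

\subsection{Singular $\theta$.}
Theorem 2.7 of \cite{RoSh} has two features which \ref{gap} lacks: already $d_2$ of the factors is large, and all non-principal ultrafilters on $\kappa$ are handled at once. We show that for the gap $\theta^+$ both can be kept with no assumption beyond $\theta^\kappa=\theta$.

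We use the Engelking--Kar\l owicz theorem \cite{EK}: if $\theta^\kappa=\theta$ and $|I|\leq 2^\theta$, then there is a family of $\theta$ functions from $I$ to $\theta$ such that every partial function from $I$ to $\theta$ of size at most $\kappa$ extends to one of them. The notions of a free set, $\chr$, $B(H)$ and $x_{F,G}$ will be applied to graphs, that is, with $n=1$.

\begin{theorem}
\label{singular}
If $\theta^\kappa=\theta$, then there are Boolean algebras $B_\gamma$ ($\gamma<\kappa$) such that $d_2(B_\gamma)=d(B_\gamma)=\theta^+$ and $d(\prod_{\gamma<\kappa}B_\gamma/D)\leq\theta$ for all non-principal ultrafilters $D$ on $\kappa$.
\end{theorem}

\PROOF For regular $\theta$ this is \cite[2.7]{RoSh}. So let $\sigma=\cf(\theta)<\theta$. By K\"onig's theorem $\sigma>\kappa$. Choose regular cardinals $\lambda_b$ ($b<\sigma$) with supremum $\theta$ such that
\[\mu_b:=\sigma+\sup_{a<b}\lambda_a<\lambda_b,\]
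and let $\Pi=\prod_{b<\sigma}\lambda_b$. Any $\mu_b$ members of $\Pi$ have a strict pointwise upper bound on $[b,\sigma)$. Consequently, for any $\theta$ members of $\Pi$ there is a member which is eventually above each of them.

The vertex set is $V=\theta^+\times\Pi\times 2^\theta$. For $v=(i,\eta,\alpha)$ write $\rk(v)=i$ and $\eta_v=\eta$. If $\cf(i)=\sigma$, a {\em ladder at $i$} is a sequence $\langle Z_b:b<\sigma\rangle$ of sets of vertices of rank less than $i$ such that:
\begin{description}
\item[(L1)] for each $j<i$ and all sufficiently large $b$, the members of $Z_b$ have rank greater than $j$,
\item[(L2)] for each $b$, the map $z\mapsto\eta_z(b)$ is one-to-one on $Z_{\leq b}=\bigcup_{a\leq b}Z_a$.
\end{description}
There are at most $2^\theta$ ladders. So we can assign to each vertex $v$ whose rank has cofinality $\sigma$ a ladder $\langle Z_b(v):b<\sigma\rangle$ at $\rk(v)$ in such a way that, for fixed $i$ and $\eta$, every ladder at $i$ is assigned to some $(i,\eta,\alpha)$.

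Let $S_\gamma$ ($\gamma<\kappa$) be pairwise disjoint stationary subsets of $\{i<\theta^+:\cf(i)=\sigma\}$. In the graph $\Gamma_\gamma$ on $V$, each $v$ with $\rk(v)\in S_\gamma$ is joined to all members of $\bigcup_bZ_b(v)$, and there are no other edges. Put $B_\gamma=B(\Gamma_\gamma)$.

\begin{claim}
$\chr(\Gamma_\gamma)>\theta$, and hence $d_2(B_\gamma)>\theta$.
\end{claim}
Proof of the claim: Let $V=\bigcup_{\ve<\theta}A_\ve$. Say that $A\subseteq V$ is {\em $b$--cofinal at $i$} if for every $g\in\Pi$ some $z\in A$ of rank $i$ satisfies $\eta_z(t)>g(t)$ for all $t\in[b,\sigma)$. This property persists when $b$ is increased.

Let $L$ be the set of $\ve$ such that, for some $b=b(\ve)$, the set $A_\ve$ is $b$--cofinal at unboundedly many $i<\theta^+$. We may assume that $\ve<\mu_{b(\ve)}$. As $S_\gamma$ is stationary, there is $i\in S_\gamma$ such that:
\begin{itemize}
\item for $\ve\notin L$ and all $b$, the set $A_\ve$ is not $b$--cofinal at $i$,
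\item for $\ve\in L$, the set $A_\ve$ is $b(\ve)$--cofinal at unboundedly many $j<i$.
\end{itemize}
For $\ve\notin L$ let $g_\ve\in\Pi$ be the pointwise supremum of $\sigma$ functions witnessing the first clause, one for each $b$. Take $\eta\in\Pi$ eventually above each $g_\ve$. Then no vertex $(i,\eta,\alpha)$ belongs to any $A_\ve$ with $\ve\notin L$.

Let $\langle j_b:b<\sigma\rangle$ be increasing and cofinal in $i$. Order $L$ lexicographically by $(b(\ve),\ve)$. Then $\ve$ has at most $\mu_{b(\ve)}$ predecessors. So we may choose inductively $z_\ve\in A_\ve$ such that $j_{b(\ve)}<\rk(z_\ve)<i$ and
\[\eta_{z_\ve}(t)>\eta_{z_{\ve'}}(t)\quad\mbox{ for all predecessors $\ve'$ of $\ve$ and all }t\in[b(\ve),\sigma).\]
The sets $Z_b=\{z_\ve:b(\ve)=b\}$ form a ladder at $i$, which is assigned to some $v=(i,\eta,\alpha)$. This vertex lies in some $A_\ve$ with $\ve\in L$, and it is joined to $z_\ve\in A_\ve$. So $A_\ve$ is not free. The bound on $d_2$ follows as in \ref{algebra}.
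\medskip

Let $F$ be a finite free set of $\Gamma_\gamma$, let $G$ be a finite set disjoint from $F$, and let $b<\sigma$. Put $P=\{\eta_w(b):w\in F\}$ and
\[N=\{z:\ z\in Z_{\leq b}(v)\mbox{ for some $v\in F$ with }\rk(v)\in S_\gamma,\mbox{ and }\eta_z(b)\in P\}.\]
The set $N$ is finite by (L2), and it is disjoint from $F$ since $F$ is free. Define
\[t^\gamma_b(F,G)=(b,\ P,\ s(F,G\cup N)).\]
This takes at most $\theta$ values. By $(\odot)$ we have:
\begin{description}
\item[$(\otimes)$] if $t^\gamma_b(F,G)=t^\gamma_b(F',G')$, then $F'$ is disjoint from $G$ and from $Z_{\leq b}(v)$ for every $v\in F$ with $\rk(v)\in S_\gamma$.
\end{description}
(A member $z$ of $F'\cap Z_{\leq b}(v)$ would have $\eta_z(b)\in P$, so it would belong to $N$.)

\begin{claim}
$d(B_\gamma)\leq\theta^+$.
\end{claim}
Proof of the claim: For non-zero $x_{F,G}$ let $R=\{\rk(v):v\in F\}$. By (L1) there is $b$ such that no member of $Z_a(v)$ has its rank in $R$, whenever $a>b$, $v\in F$ and $\rk(v)\in S_\gamma$. Colour $x_{F,G}$ by $(R,t^\gamma_b(F,G))$. There are $\theta^+$ colours, and by $(\otimes)$ and the choice of $b$ each colour class is centered.

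\begin{claim}
$d(\prod_{\gamma<\kappa}B_\gamma/D)\leq\theta$ for every non-principal $D$.
\end{claim}
Proof of the claim: Consider sequences $e=\langle x_{F_\gamma,G_\gamma}:\gamma<\kappa\rangle$ of non-zero elements. Their classes are dense in the ultraproduct. Let $u(e)\subseteq\theta^+$ be the closure, in the order topology, of $\{\rk(v):v\in\bigcup_\gamma F_\gamma\}$. Then $|u(e)|\leq\kappa<\sigma$. By (L1) there is $b(e)<\sigma$ such that:
\begin{description}
\item[$(\oplus)$] if $\gamma<\kappa$, $v\in F_\gamma$, $i=\rk(v)\in S_\gamma$, $a>b(e)$ and $z\in Z_a(v)$, then
\[\sup(u(e)\cap i)<\rk(z)<i.\]
\end{description}
Fix injections $h_i:i\longrightarrow\theta$ for $i<\theta^+$. Since $|[\theta]^{\leq\kappa}|=\theta$, the function $i\mapsto h_i[u(e)\cap i]$ on $u(e)$ extends to a member $\varphi_e$ of a fixed Engelking--Kar\l owicz family of size $\theta$. If $\varphi_e=\varphi_{e'}$ and $i\in u(e)\cap u(e')$, then $u(e)\cap i=u(e')\cap i$.

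Colour $e$ by
\[\big(\varphi_e,\ \langle t^\gamma_{b(e)}(F_\gamma,G_\gamma):\gamma<\kappa\rangle\big).\]
There are at most $\theta^\kappa=\theta$ colours. We show that the meet of finitely many sequences of one colour is zero at only finitely many $\gamma$.

Suppose not. By $(\otimes)$ a zero at $\gamma$ can only come from an edge of $\Gamma_\gamma$. So there are two of the sequences, $e$ and $e'$, such that for infinitely many $\gamma$ we have $v_\gamma\in F_\gamma$ with $\rk(v_\gamma)\in S_\gamma$ and $z_\gamma\in F'_\gamma\cap Z_a(v_\gamma)$ for some $a$. By $(\otimes)$ again, $a>b(e)$.

The sets $S_\gamma$ are disjoint, so the ordinals $\rk(v_\gamma)$ are distinct. Choose $\gamma_m$ ($m<\omega$) such that $i_m=\rk(v_{\gamma_m})$ is increasing, and let $j_m=\rk(z_{\gamma_m})$. By $(\oplus)$,
\[j_m\in u(e')\setminus u(e)\quad\mbox{ and }\quad i_m<j_{m+1}<i_{m+1}.\]
Thus $i^*=\sup_mi_m=\sup_mj_m$ belongs to both closed sets $u(e)$ and $u(e')$. Hence $u(e)\cap i^*=u(e')\cap i^*$, contradicting $j_0\in u(e')\setminus u(e)$. \QED

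\noindent{\bf Remark:}\ \ \ Let $\kappa=\omega$, $\theta^{\aleph_0}=\theta$, and assume (A), (B) or (C). Multiply the algebras of \ref{gap}(1) and \ref{singular} termwise. Ultraproducts commute with finite products, so we obtain algebras $B_m$ with $d_2(B_m)=\theta^+$ and $d(B_m)=2^\theta$ all of whose non-principal ultraproducts have density $\theta$.

\section{Singular values of the continuum function}
By \ref{main} and \ref{gap}, a negative answer to $({\rm Q1})_\theta$, or to $({\rm Q2})_\theta$ for a countably incomplete $D$, requires either a failure of $(\boxplus)_\theta$ (and so the existence of $0^\sharp$) or a cardinal $\rho\leq\theta$ with $\theta<\cf(2^\rho)<2^\rho$. For $\theta=\aleph_0$ it requires a singular continuum. In that case the bound $\cf(2^\theta)$ of \ref{tree}(1) may be the best that the hypergraphs $H_f$ can give.

\begin{proposition}
It is consistent that $2^{\aleph_0}=\aleph_{\omega_1}$ and $\chr(H_f)\leq\aleph_1$ for every $f:{}^\omega 2\longrightarrow{}^\omega 2$.
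\end{proposition}

\PROOF Over a model of GCH perform a finite support ccc iteration of length $\omega_1$ whose $j$-th step has size $\aleph_{j+2}$ and forces Martin's Axiom with $2^{\aleph_0}=\aleph_{j+2}$. Let ${\bf V}_j$ be the model after $j$ steps. It has at most $\aleph_{j+1}$ reals, and every real of the final model lies in some ${\bf V}_j$, $j<\omega_1$. So finally $2^{\aleph_0}=\aleph_{\omega_1}$.

Fix a name for $f$. Let $f_j\in{\bf V}_j$ be the set of pairs of reals of ${\bf V}_j$ which the rest of the iteration forces to belong to $f$. Every condition lies in a proper initial segment of the iteration, so $f=\bigcup_{j<\omega_1}f_j$.

By the proof of \ref{tame}, the finite free subsets of the domain of $f_j$, ordered by reverse inclusion, form a $\sigma$--linked partial order of size at most $\aleph_{j+1}$. In ${\bf V}_{j+1}$ Martin's Axiom makes it $\sigma$--centered. Hence the domain of each $f_j$ is a union of countably many free sets. \QED

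This proposition concerns only the hypergraphs $H_f$; it does not give a model in which $({\rm Q1})_{\aleph_0}$ fails. The following questions remain open.

\begin{problem}
\begin{enumerate}
\item Does ZFC prove that $({\rm Q1})_\theta$ has a positive answer for every $\theta$? In particular, if $2^{\aleph_0}=\aleph_{\omega_1}$, must there be a Boolean algebra $B$ with $d_2(B)=\aleph_0$ and $d(B)>\aleph_1$?
\item Can one have $d_2(B_i)=2^\theta$ in \ref{gap}(1)?
\end{enumerate}
\end{problem}

\end{document}
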